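\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}\newcommand{\dd}{\mathtt d}
\newcommand{\g}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cQ}{\mathcal Q}
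\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\U}{U}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Heis}{Heis}

\title{Positive energy representations of hermitian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous unitary representation of a hermitian Lie group $(G,\theta,d)$
has positive energy if the generator of the one-parameter group $\exp(\R d)$
is bounded from below. Neeb classified the irreducible semibounded
representations of the full hermitian Lie groups up to an undetermined tensor
factor, and he asked whether irreducible positive energy representations are
always semibounded. We prove that they are, even if no smooth vectors are
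assumed to exist. We then classify all positive energy representations of the
universal groups, reducible and inseparable ones included, by means of one
explicit $C^*$-algebra. The undetermined factor turns out to be a
representation of a symmetric tensor power of a Calkin algebra. The main step
is to show that every continuous unitary representation of the unitary group of
an infinite dimensional Hilbert space, in its norm topology, is a direct sum of
polynomial representations. This also implies that this group has Kazhdan's
property~(T).\\
{\em Keywords:} hermitian Lie group, positive energy representation,
semibounded representation, unitary group, Calkin algebra, property (T).\\
{\em MSC2020:} 22E65, 22E66, 46L05.
\end{abstract}

\section*{Introduction}

Let $(\pi,\cH)$ be a strongly continuous unitary representation of a
Banach--Lie group $G$ with Lie algebra $\g$. It is called {\it bounded} if it is
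norm continuous and {\it smooth} if the space $\cH^\infty$ of smooth vectors is
dense. A smooth representation is {\it semibounded} if
\[ s_\pi(x):=\sup\Spec\big(i\dd\pi(x)\big) \]
is bounded above on a non-empty open subset of $\g$. The union of these open
sets is denoted $W_\pi$. Semiboundedness thus presupposes smoothness and
constrains an open set of generators. The {\it positive energy condition}
constrains a single generator and makes sense for every continuous
representation.

The hermitian Lie groups $(G,\theta,d)$ were introduced by Neeb in \cite{Ne12}.
They act on hermitian Hilbert symmetric spaces $G/K$, and the energy is the
generator corresponding to the element $d$ that defines the complex structure.
The {\it full} ones include the restricted unitary, orthogonal and symplectic
groups and their central extensions. The main theorem of \cite{Ne12} says that,
up to duality, the irreducible semibounded representations of a simply connected
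full group are the tensor products
\[ \pi_\lambda\otimes\pi_1 . \]
Here $\pi_\lambda$ belongs to an explicit list of highest weight
representations, indexed by a set $\Lambda$. The factor $\pi_1$ is a bounded
irreducible representation of a quotient $K/K_\infty$, which is built from groups
such as $\U(\cK)/\U_\infty(\cK)$ for an infinite dimensional Hilbert space $\cK$.
Two questions are left open there. The first is to describe the factors $\pi_1$
(\cite[Rem.~5.19]{Ne12}). The second is whether every irreducible positive energy
representation is semibounded (\cite[Problem~F.1]{Ne12}).

Later work has come close to both questions. The theorems of Kirillov, Olshanski
and Pickrell (\cite{Ki73,Ol78,Pi88}), extended in \cite{Ne14}, describe all
representations of $\U_\infty(\cK)$ and, for separable $\cK$, the separable
representations of $\U(\cK)$. They do not reach the non-trivial factors $\pi_1$.
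Belti\c t\u a and Neeb constructed such factors by Schur--Weyl theory
(\cite{BN12}). In \cite{BN15,BN16} they described those representations of a
unitary group which extend analytically to the unit ball of the algebra, but the
existence of the extension is a hypothesis there. Zellner proved automatic
smoothness for positive energy representations of oscillator groups, double
extensions of loop groups and the Virasoro group (\cite{Ze15}). Niestijl
identified ground state representations (cf.\ \cite{NR21}) as holomorphically
induced ones, assuming that analytic vectors are dense among the ground states
(\cite{Ni23}). Neeb, Salmasian and Zellner attached abstract $C^*$-algebras to
representations that are already known to be semibounded (\cite{NSZ15}).

We answer both questions, and we remove smoothness, semiboundedness and
irreducibility from the hypotheses of the classification. To state the results,
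let $\cA$ be a unital real $C^*$-algebra with complexification $\cA_\C$. Let
$S^n(\cA_\C)$ be the algebra of permutation invariant elements in the maximal
$C^*$-tensor power $\cA_\C^{\otimes n}$, with $S^0(\cA_\C)=\C$. Following
\cite{BN15}, we form the $c_0$-direct sum
\[ E(\cA):=\bigoplus_{n\geq0}S^n(\cA_\C). \]
After preparations in Section~\ref{sec:1}, we proceed in four steps.
\begin{description}
\item[\rm(1)] Let $\cA$ be a finite direct sum of algebras $B(\cK)$, where the
spaces $\cK$ are infinite dimensional over $\R$, $\C$ or $\mathbb H$. Then every
continuous unitary representation of $\U(\cA)$ has the form
$u\mapsto\bigoplus_n\sigma_n(u^{\otimes n})$ for a unique non-degenerate
representation $\sigma=\bigoplus_n\sigma_n$ of $E(\cA)$
(Theorem~\ref{thm:poly}). In particular, it is a direct sum of bounded
representations.
\item[\rm(2)] In a positive energy representation of any hermitian Lie group, a
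bounded $K$-subrepresentation of lowest energy consists of analytic vectors
(Proposition~\ref{prop:analytic}).
\item[\rm(3)] Every positive energy factor representation of a full hermitian Lie
group is smooth and semibounded (Theorem~\ref{thm:full}). This solves
\cite[Problem~F.1]{Ne12}.
\item[\rm(4)] Let $G$ be the universal full group of an infinite dimensional
symmetric space, or the flat group $\Heis(\cK)\rtimes\U(\cK)$. Then the direct
sums of positive energy representations of $G$ correspond, together with their
intertwining operators, to the non-degenerate representations of
\[ C_0(\Lambda)\otimes E(\cQ), \]
where $\cQ$ is a Calkin algebra or a sum of two of them
(Theorem~\ref{thm:class}). In particular, the factors $\pi_1$ are exactly the
irreducible representations of the algebras $S^n(\cQ_\C)$, evaluated on tensor
powers of unitaries.
\end{description}

The set $\Lambda$ is the one found by Neeb, and we use his results on it and on
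holomorphic induction as input. Step~(1) follows Olshanski's idea of extending a
representation to a semigroup of contractions, and it ends with an application of
the main theorem of \cite{BN15}. What is new is the construction of the
extension. Olshanski's finite dimensional corners carry no information when
$\U_\infty(\cK)$ acts trivially, so we take limits along orthogonal sequences of
projections of full dimension instead.

Appendix~\ref{app:a} derives from (1) that $\U(\cK)$ has property~(T) in the norm
topology. Appendix~\ref{app:b} shows that the hypotheses of (3) cannot be dropped
and says what remains open.

\medskip
{\bf Notation and conventions:} Unitary representations are strongly continuous
and act on complex Hilbert spaces of arbitrary dimension. Unitary groups of
algebras carry the norm topology. We write $\cM'$ for the commutant of a set $\cM$
of operators. Statements of \cite{Ne12} are numbered as in the arXiv version.

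\section{Hermitian Lie groups and holomorphic induction}\label{sec:1}

This section collects what we need from \cite{Ne12} and derives three simple
lemmas from it.

\begin{defn}
(a) Let $G$ be a connected Banach--Lie group with an involution $\theta$, let
$\g=\fk\oplus\fp$ be the eigenspace decomposition, and put $K:=(G^\theta)_0$.
For $d\in\fz(\fk)$, the triple $(G,\theta,d)$ is {\it hermitian} if $\fp$ is a
complex Hilbert space with complex structure $\ad d$, the algebra $\fk$ acts on
$\fp$ by bounded skew-hermitian operators, and the kernel of this action is
central in $\fk$. Then
\[ \g_\C=\fp^+\oplus\fk_\C\oplus\fp^-,\qquad \fp^\pm:=\ker(\ad d\mp i\1), \]
and $\fp\cong\fp^+$ is a $JH^*$-triple with product
$\{x,y,z\}=[[x,\bar y],z]$. The group is {\it full} if this triple is simple and
$\ad_\fp\fk=\aut(\fp)$.

(b) For a unitary representation $(\pi,\cH)$ of $G$, we define $H=H^*$ by
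$\pi(\exp td)=e^{itH}$. We say that $\pi$ has {\it positive energy} if $H$ is
bounded from below. No smoothness is required.
\end{defn}

\begin{ex}\label{ex:standard}
Let $\fp$ be an infinite dimensional simple $JH^*$-triple. It is positive or
negative, and of one of the types I--IV (\cite[Thm.~2.6]{Ne12}). The Lie algebra
$\g(\fp)=\aut(\fp)\oplus\fp$ has a universal central extension $\hat\g(\fp)$ with
finite dimensional center, and this is the Lie algebra of a simply connected full
hermitian Lie group $\hat G(\fp)$ (\cite[Rem.~3.8, Thm.~3.9]{Ne12}).

We call the groups $\hat G(\fp)$, and the flat groups $\Heis(\cK)\rtimes\U(\cK)$
with $\dim\cK=\infty$, the {\it standard groups}. All of them are simply
connected. By \cite[Sects.~3, 6--8]{Ne12}, they satisfy
\begin{equation}\label{eq:K}
K\cong Z\times C\times\U(\cA),
\end{equation}
where $Z$ is a finite dimensional vector group, $C$ is a compact connected Lie
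group, and the factors are as follows.
\begin{center}
\begin{tabular}{l|l|l|l}
type & $\cA$ & $Z\times C$, $\fp$ positive & $Z\times C$, $\fp$ negative\\ \hline
I$_\infty$ & $B(\cK_+)\oplus B(\cK_-)$ & $\R$ & $\T$\\
I$_{\rm fin}$ & $B(\cK)$ & $\R\times\SU(n)$ & $\U(n)$\\
II, III & $B(\cK)$ & $\R$ & $\T$\\
IV & $B(\cK_\R)$ & $\R$ & $\T$
\end{tabular}
\end{center}
In the flat case $\cA=B(\cK)$ and $Z\times C=\R$. All these Hilbert spaces are
infinite dimensional, and all but $\cK_\R$ are complex.
\end{ex}

\begin{lem}\label{lem:dense}
For every hermitian Lie group, the elements $x\in\fp$ which lie in a finite
dimensional subalgebra containing $d$ are dense in $\fp$.
\end{lem}

\begin{proof}
If $F\subseteq\fp^+$ is a finite dimensional subtriple, then
$F+\bar F+[F,\bar F]+\C d$ is a finite dimensional subalgebra of $\g_\C$ which is
stable under conjugation. So it suffices to show that such subtriples have dense
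union.

By Kaup's theorem (\cite[Thm.~3.9]{Ka83}; see \cite[Rem.~2.2, Thm.~2.6]{Ne12}),
$\fp^+$ is the Hilbert direct sum of a triple with zero product and of simple
ideals. We may treat the summands separately, and only the infinite dimensional
simple ones need an argument. Types I--III consist of Hilbert--Schmidt matrices,
and the matrices supported in a fixed finite square block form a subtriple. In
type IV, an element and its image under the defining conjugation span a
subtriple.
\end{proof}

\begin{defn}\label{def:ind}
(a) A unitary representation $(\pi,\cH)$ of $G$ is {\it holomorphically induced}
from the bounded representation $(\rho,V)$ of $K$ if $\rho$ is a subrepresentation
of $\pi|_K$ such that $V$ consists of analytic vectors,
$\dd\pi(\fp^-)V=\{0\}$, and $\pi(G)V$ is total in $\cH$. If such a $\pi$ exists,
then $\rho$ is called {\it inducible}. This agrees with the definition in terms of
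holomorphic bundles (see \cite{Ne13} and the proof of \cite[Thm.~B.1]{Ne12}).
Holomorphic induction will always start from a bounded representation.

(b) For a smooth representation $\pi$, let $V_\pi$ be the closure of
\[ (\cH^\infty)^{\fp^-}:=\{v\in\cH^\infty\colon\dd\pi(\fp^-)v=\{0\}\}, \]
and let $\rho_\pi$ be the representation of $K$ on $V_\pi$.

(c) Every small $x\in\g$ is a Baker--Campbell--Hausdorff product
$x_+*x_0*x_-$ of unique small elements $x_\pm\in\fp^\pm$ and $x_0\in\fk_\C$. For a
bounded representation $(\rho,V)$ of $K$, the formula
\[ f_\rho(\exp x):=e^{\dd\rho(x_0)} \]
defines an analytic $B(V)$-valued function on an open $\1$-neighborhood
$\Omega\subseteq G$ which does not depend on $\rho$.
\end{defn}

\begin{thm}[Neeb]\label{thm:neeb}
Let $(\pi,\cH)$ be a unitary representation of a hermitian Lie group $G$. For a
closed subspace $V\subseteq\cH$ with orthogonal projection $P$, put
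$\pi^V(g):=P\pi(g)|_V\in B(V)$.
\begin{description}
\item[\rm(a)] If $\pi^V$ is analytic near $\1$, then the map
$G\to B(V,\cH)$, $g\mapsto\pi(g)|_V$, is analytic.
\item[\rm(b)] If $\pi$ is holomorphically induced from $(\rho,V)$, then
$\pi^V=f_\rho$ near $\1$. If $G$ is simply connected, then every bounded
representation $\rho$ of $K$ for which $f_\rho$ is positive definite near $\1$ is
inducible.
\item[\rm(c)] If $\pi$ is smooth and of positive energy and $\rho_\pi$ is bounded,
then $\pi$ is semibounded with $d\in W_\pi$.
\end{description}
\end{thm}

Part (a) is \cite[Thm.~A.3]{Ne12}, applied to $g\mapsto P\pi(g)$. Part (b) is
\cite[Thm.~B.1]{Ne12} together with its proof, and (c) is \cite[Thm.~5.6]{Ne12}.

\begin{lem}\label{lem:ind}
If $\pi$ is holomorphically induced from $(\rho,V)$, then $\pi$ is smooth,
$V_\pi=V$, and $\inf\Spec H=\inf\Spec(H|_V)$. In particular, $\pi$ has positive
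energy and is semibounded with $d\in W_\pi$.
\end{lem}

\begin{proof}
The total set $\pi(G)V$ consists of smooth vectors. By analyticity and the
Poincar\'e--Birkhoff--Witt Theorem, the ranges of the operators
\[ X=\dd\pi(z_1)\cdots\dd\pi(z_n)|_V,\qquad n\geq0,\ z_j\in\fp^+, \]
span a dense subspace. These operators are bounded by
Theorem~\ref{thm:neeb}(a),(b), and $e^{itH}X=Xe^{it(H|_V+n)}$. This proves the
assertion on the spectrum.

If $w\in(\cH^\infty)^{\fp^-}$, then $w-Pw$ is smooth, orthogonal to $V$ and
annihilated by $\fp^-$. Hence it is orthogonal to all these ranges, so that
$w=Pw$. Thus $V_\pi=V$, and Theorem~\ref{thm:neeb}(c) applies.
\end{proof}

For a single holomorphically induced representation, the next lemma is contained
in \cite{Ne13}.

\begin{lem}\label{lem:hom}
If $(\pi,\cH)$ and $(\pi',\cH')$ are direct sums of holomorphically induced
representations, then restriction
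$\Hom_G(\cH,\cH')\to\Hom_K(V_\pi,V_{\pi'})$ is bijective.
\end{lem}

\begin{proof}
Passing to $\pi\oplus\pi'$, we may assume that $\pi=\pi'=\bigoplus_j\pi_j$, where
$\pi_j$ is induced from $(\rho_j,V_j)$. Intertwining operators preserve
$(\cH^\infty)^{\fp^-}$, so $V:=V_\pi$ equals $\bigoplus_jV_j$. As $\pi(G)V$ is
total, restriction is injective.

Let $A\in\rho_\pi(K)'$ be unitary, with blocks $A_{ij}\colon V_j\to V_i$. Then
$A_{ij}f_{\rho_j}(g)=f_{\rho_i}(g)A_{ij}$ on $\Omega$. By
Theorem~\ref{thm:neeb}(a),(b) and analytic continuation, $A$ commutes with
$\pi^V(g)$ for all $g\in G$. Therefore $\pi(g)v\mapsto\pi(g)Av$ preserves scalar
products and extends to an element of $\pi(G)'$. Since $\rho_\pi(K)'$ is spanned
by its unitaries, restriction is surjective.
\end{proof}

\section{Continuous representations of unitary groups}\label{sec:2}

In this section
\[ \cA=B(\cK_1)\oplus\cdots\oplus B(\cK_N), \]
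where each $\cK_j$ is a real, complex or quaternionic Hilbert space of arbitrary
infinite dimension. We regard $\cA$ as a real $C^*$-algebra and fix isometries
$r_0,r_1,r_2,\ldots\in\cA$ with mutually orthogonal ranges. We also fix a unitary
representation $(\rho,V)$ of $\U(\cA)$. We shall extend it first to the
isometries and then to the contractions in $\cA$.

\subsection{Large projections}

\begin{defn}
A projection $q\in\cA$ is {\it large} if $\dim q\cK_j=\dim\cK_j$ for all $j$. For
a projection $q$, we put
\[ \U(q):=\{u\in\U(\cA)\colon u(\1-q)=\1-q\}. \]
\end{defn}

A projection which dominates a large one is large, and so is $sqs^*$ if $q$ is
large and $s$ is an isometry.

\begin{lem}\label{lem:large}
{\rm(a)} If $v\in\cA$ is a partial isometry for which $\1-v^*v$ and $\1-vv^*$ are
large, then there exists $u\in\U(\cA)$ with $uv^*v=v$.

{\rm(b)} For every countable family of large projections $q_k$, there exist
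mutually orthogonal large projections $e_k\leq q_k$.

{\rm(c)} If $q$ is large, then every $u\in\U(q)$ is a product of three
exponentials $e^x$ with $x=-x^*=qxq$ and $\|x\|\leq4$.
\end{lem}

\begin{proof}
We may assume that $\cA=B(\cK)$. Put $\kappa:=\dim\cK$.

(a) The ranges of $\1-v^*v$ and $\1-vv^*$ have the same dimension.

(b) Enumerate the pairs $(k,\beta)$ with $\beta<\kappa$ by the ordinals
$\alpha<\kappa$. If $\alpha$ corresponds to $(k,\beta)$, we choose a unit vector
$\xi_\alpha\in q_k\cK$ orthogonal to all $\xi_\gamma$ with $\gamma<\alpha$. This
is possible because the fewer than $\kappa$ vectors $q_k\xi_\gamma$ are not total
in $q_k\cK$. Let $e_k$ project onto the closed span of the vectors chosen for the
index $k$.

(c) We may assume that $q=\1$. Let $e$ be the projection onto $\ker(u+\1)$. Let
$\ell$ be the principal logarithm on $\T\setminus\{-1\}$, extended by
$\ell(-1):=0$. Since $\ell(\bar z)=\overline{\ell(z)}$, the operator $x:=\ell(u)$
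belongs to $B(\cK)$ also in the real and quaternionic cases, and
$u=\exp(x)(\1-2e)$.

If $e$ has infinite rank, we split its range into two isomorphic halves and
obtain $J=-J^*$ with $J^2=-e$. Then $\1-2e=\exp(\pi J)$. If $e$ has finite rank,
we apply this to both factors of $\1-2e=(-\1)\big(\1-2(\1-e)\big)$.
\end{proof}

The following averaging argument is a variant of those used by Olshanski
\cite{Ol78} and Pickrell \cite{Pi88} to find fixed vectors; see also
\cite[Sect.~1]{Ne14}.

\begin{lem}\label{lem:decay}
Let $(q_k)_{k\in\N}$ be mutually orthogonal large projections and
$u_k\in\U(q_k)$. Then $\rho(u_k)\to\1$ strongly.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:large}(c), we may assume that $u_k=e^{x_k}$ with
$x_k=-x_k^*=q_kx_kq_k$ and $\|x_k\|\leq4$. Let $\xi\in V$ and $\eps>0$. Choose
$m\in\N$ such that $\|\rho(e^x)\xi-\xi\|\leq\eps$ whenever $x=-x^*$ and
$\|x\|\leq4/m$. Put
\[ w_k:=\rho(e^{x_k/m}),\qquad T_k:=\tfrac14(2+w_k+w_k^*),\qquad
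S_n:=T_1\cdots T_n . \]
The $T_k$ are commuting positive contractions, so the sequence $(S_n)$ decreases
and $\eta:=\lim_nS_n\xi$ exists.

Each $S_n$ is a convex combination of operators $\rho(e^x)$ with
$x=\frac1m\sum_{k\leq n}c_kx_k$ and $c_k\in\{0,\pm1\}$. The orthogonality of the
$q_k$ gives $\|x\|\leq4/m$. Hence $\|\eta-\xi\|\leq\eps$.

From $T_nS_{n-1}\xi=S_n\xi$ we obtain $T_n\eta\to\eta$, and therefore
\[ \|w_n\eta-\eta\|^2=4\la(\1-T_n)\eta,\eta\ra\to0 . \]
Thus $\rho(u_n)\eta=w_n^m\eta\to\eta$, so that
$\limsup_n\|\rho(u_n)\xi-\xi\|\leq2\eps$.
\end{proof}

\subsection{Extension to isometries and contractions}

\begin{defn}
Let $s\in\cA$ be an isometry. A sequence $(u_k)$ in $\U(\cA)$ {\it approximates}
$s$ if there are mutually orthogonal large projections $q_k$ with
\[ u_k(\1-q_k)=s(\1-q_k)\quad\mbox{ for all }k. \]
\end{defn}

The projections $q_k$ can be prescribed arbitrarily. Indeed,
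Lemma~\ref{lem:large}(a) applies to $v=s(\1-q_k)$, because $\1-v^*v=q_k$ and
$\1-vv^*\geq sq_ks^*$.

\begin{prop}\label{prop:iso}
If $(u_k)$ approximates the isometry $s$, then $\rho(u_k)$ converges strongly to an
isometry $R(s)$ which depends only on $s$. We have $R(u)=\rho(u)$ for unitary $u$,
and $R(st)=R(s)R(t)$ for all isometries $s,t$.
\end{prop}

\begin{proof}
Let $(u_k)$ and $(u_k')$ approximate $s$, with projections $q_k$ and $q_k'$. By
Lemma~\ref{lem:large}(b), there are large projections $e_k\leq q_k$ and
$e_k'\leq q_k'$ such that the whole family $(e_k,e_k')_{k\in\N}$ is orthogonal.
Choose unitaries $w_k$ and $w_k'$ which agree with $s$ on the ranges of $\1-e_k$
and $\1-e_k'$, respectively. Then
\[ w_k^{-1}u_k\in\U(q_k),\qquad (w_k')^{-1}w_k\in\U(e_k+e_k'),\qquad
(w_k')^{-1}u_k'\in\U(q_k'). \]
Since $\|\rho(u)\xi-\rho(w)\xi\|=\|\rho(w^{-1}u)\xi-\xi\|$, three applications of
Lemma~\ref{lem:decay} show that $\rho(u_k)-\rho(u_k')\to0$ strongly.

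This applies in particular to any two subsequences of $(u_k)$. Hence
$\rho(u_k)\xi$ is a Cauchy sequence for every $\xi$. The limit $R(s)$ is isometric
and independent of the sequence. A unitary $u$ is approximated by a constant
sequence, so $R(u)=\rho(u)$.

Finally, let $(w_k)$ approximate $t$ with projections $q_k$, and let $(u_k)$
approximate $s$ with the projections $tq_kt^*$. Then
\[ u_kw_k(\1-q_k)=u_k(\1-tq_kt^*)t=s(\1-tq_kt^*)t=st(\1-q_k). \]
So $(u_kw_k)$ approximates $st$, and $R(st)=R(s)R(t)$.
\end{proof}

A $B(V)$-valued function $\varphi$ on the open unit ball of $\cA$ is called
{\it completely positive} if the operator matrix $(\varphi(a_{ij}))_{i,j\leq n}$
is positive whenever $a_{ij}=\sum_{k=1}^mb_{ki}^*b_{kj}$ with $b_{ki}\in\cA$ and
$\|a_{ij}\|<1$ for all $i,j$.

\begin{prop}\label{prop:cp}
The formula
\[ \varphi(s^*t):=R(s)^*R(t),\qquad s,t\in\cA\mbox{ isometries}, \]
defines a function with $\|\varphi\|\leq1$ on the closed unit ball of $\cA$. It is
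completely positive on the open ball. For $u\in\U(\cA)$, we have
$\varphi(cu)\to\rho(u)$ strongly as $c\uparrow1$.
\end{prop}

\begin{proof}
{\bf Step 1:} Every contraction $a$ equals $r_0^*t$ for the isometry
$t=r_0a+r_1(\1-a^*a)^{1/2}$. Suppose that $s^*t=s_1^*t_1$ for isometries
$s,t,s_1,t_1$. On each $\cK_j$, the assignment
\[ r_0s\xi+r_0t\eta\mapsto r_0s_1\xi+r_0t_1\eta \]
preserves scalar products. It therefore defines a partial isometry in $\cA$ whose
initial and final projections are orthogonal to the large projection $r_1r_1^*$.
Lemma~\ref{lem:large}(a) yields a unitary $w$ with $wr_0s=r_0s_1$ and
$wr_0t=r_0t_1$. Since $R(r_0)$ and $R(wr_0)$ are isometries,
\[ R(s_1)^*R(t_1)=R(r_0s_1)^*R(r_0t_1)=R(wr_0s)^*R(wr_0t)=R(s)^*R(t). \]
So $\varphi$ is well defined.

{\bf Step 2:} Let $a_{ij}=\sum_kb_{ki}^*b_{kj}$, $1\leq i,j\leq n$, have norm less
than $1$. For $b_i:=\sum_kr_kb_{ki}$ we have $a_{ij}=b_i^*b_j$. The elements
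\[ s_{i,l}:=r_0b_i+r_{nl+i}(\1-a_{ii})^{1/2},\qquad l\in\N, \]
are isometries with $s_{i,l}^*s_{j,l'}=a_{ij}$ for $(i,l)\neq(j,l')$. As in the
theory of positive definite kernels on Hilbert spheres, we remove the diagonal
terms by averaging. The operators $X_i:=\frac1M\sum_{l=1}^MR(s_{i,l})$ satisfy
\[ X_i^*X_j=\varphi(a_{ij})+\frac{\delta_{ij}}{M}\big(\1-\varphi(a_{ii})\big). \]
The matrix $(X_i^*X_j)$ is positive. Letting $M\to\infty$, we see that
$(\varphi(a_{ij}))$ is positive.

{\bf Step 3:} Proposition~\ref{prop:iso} gives $\varphi(au)=\varphi(a)\rho(u)$.
For $y:=r_1r_0^*-r_0r_1^*$ we have $r_0^*e^{\vartheta y}r_0=(\cos\vartheta)\1$.
Hence
\[ \varphi\big((\cos\vartheta)u\big)=R(r_0)^*\rho(e^{\vartheta y})R(r_0)\rho(u), \]
which tends strongly to $\rho(u)$ as $\vartheta\to0$.
\end{proof}

\subsection{The Polynomiality Theorem}

The complexification $\cA_\C$ is the enveloping $C^*$-algebra of $\cA$. For
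$\|a\|<1$, put $\Gamma(a):=\sum_{n\geq0}a^{\otimes n}\in E(\cA)$. We use the
following special case of \cite[Thm.~1.1]{BN15}, which builds on work of Arveson
and of Hiai and Nakamura on complex $C^*$-algebras.

\begin{thm}[Belti\c t\u a--Neeb]\label{thm:BN}
For every bounded completely positive $B(V)$-valued function $\varphi$ on the open
unit ball of $\cA$, there is a linear completely positive map
$\Phi\colon E(\cA)\to B(V)$ with $\varphi=\Phi\circ\Gamma$.
\end{thm}

A non-degenerate representation $(\sigma,\cF)$ of $E(\cA)$ is a direct sum of
unital representations $(\sigma_n,\cF_n)$ of the algebras $S^n(\cA_\C)$. It defines
a $*$-representation of the semigroup of contractions by
\[ \hat\sigma(a):=\bigoplus_{n\geq0}\sigma_n(a^{\otimes n}),\qquad \|a\|\leq1 . \]
For $\|a\|<1$ this equals $\sigma(\Gamma(a))$, and
$\hat\sigma(ca)\to\hat\sigma(a)$ strongly as $c\uparrow1$. Since
$\|u^{\otimes n}-\1\|\leq n\|u-\1\|$, the restriction of $\hat\sigma$ to $\U(\cA)$
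is a direct sum of bounded representations. We also put
\[ \Delta_n(a):=\sum_{j=1}^n\1^{\otimes(j-1)}\otimes a\otimes\1^{\otimes(n-j)}
\in S^n(\cA_\C). \]

\begin{lem}\label{lem:comm}
{\rm(a)} For every orthogonal sequence of projections $q_k\in\cA$, we have
$\hat\sigma(\1-q_k)\to\1$ strongly.

{\rm(b)} $\hat\sigma(\U(\cA))''=\sigma(E(\cA))''$.
\end{lem}

\begin{proof}
(a) We have $0\leq\1-(\1-q_k)^{\otimes n}\leq\Delta_n(q_k)$ and
$\sum_{k\leq m}\Delta_n(q_k)\leq n\1$ for all $m$. This proves the assertion on
each $\cF_n$, hence on $\cF$.

(b) Put $\cM:=\hat\sigma(\U(\cA))''$. Since $\hat\sigma(u)$ is the strong limit of
the operators $\sigma(\Gamma(cu))$, we have $\cM\subseteq\sigma(E(\cA))''$.

If $(u_k)$ approximates the isometry $s$, then
$(\hat\sigma(u_k)-\hat\sigma(s))\hat\sigma(\1-q_k)=0$. By (a),
$\hat\sigma(u_k)\to\hat\sigma(s)$ strongly. Hence $\cM$ contains $\hat\sigma(a)$
for every contraction $a=s^*t$. The spaces $\cF_n$ are the eigenspaces of
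$\hat\sigma(\frac12\1)$, so $\cM$ contains each $\sigma_n(a^{\otimes n})$. By
polarization, the elements $a^{\otimes n}$ span the symmetric algebraic tensors,
and these are dense in $S^n(\cA_\C)$.
\end{proof}

\begin{thm}[Polynomiality Theorem]\label{thm:poly}
For every unitary representation $(\rho,V)$ of $\U(\cA)$, there is a unique
non-degenerate representation $\sigma$ of $E(\cA)$ on $V$ with
\[ \rho(u)=\bigoplus_{n\geq0}\sigma_n(u^{\otimes n})\quad\mbox{ for }u\in\U(\cA). \]
This correspondence preserves intertwining operators. In particular, $\rho$ is a
direct sum of bounded representations, and it is bounded if it is irreducible.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:BN} to the function $\varphi$ of
Proposition~\ref{prop:cp}. By Stinespring's Theorem, there are a non-degenerate
representation $(\sigma,\cF)$ of $E(\cA)$ and a bounded operator
$\iota\colon V\to\cF$ with $\varphi(a)=\iota^*\hat\sigma(a)\iota$ for $\|a\|<1$.
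Taking $a=cu$ and letting $c\uparrow1$, we get
\[ \rho(u)=\iota^*\hat\sigma(u)\iota\quad\mbox{ for }u\in\U(\cA). \]
For $u=\1$ this says that $\iota$ is isometric, so we may regard $V$ as a subspace
of $\cF$. The compression of the unitary $\hat\sigma(u)$ to $V$ is unitary, so $V$
is invariant under $\hat\sigma(u)$. By Lemma~\ref{lem:comm}(b), $V$ is invariant
under $\sigma$. Restricting $\sigma$ to $V$ proves existence.

Lemma~\ref{lem:comm}(b), applied to the direct sum of two representations, shows
that intertwining operators are the same on both sides. This includes uniqueness.
\end{proof}

In Grundling's terminology (\cite{Gr05}), $E(\cA)$ is thus a full host algebra of
$\U(\cA)$.

\begin{cor}\label{cor:K}
Let $Z$ be a finite dimensional vector group and $C$ a compact Lie group. Then every
unitary representation of $Z\times C$ or of $Z\times C\times\U(\cA)$ is a direct
sum of bounded ones.
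\end{cor}

\begin{proof}
Decompose into the subspaces belonging to the $\sigma_n$, the isotypic subspaces
of $C$, and the spectral subspaces of $Z$ for a countable partition of $\hat Z$
into bounded Borel sets. Each of the corresponding projections is central in the
von Neumann algebra generated by one of the factors. They therefore commute with
each other and with the whole group.
\end{proof}

Let $\cA_\infty\subseteq\cA$ be the ideal of compact operators and
$\cQ:=\cA/\cA_\infty$. We write $\U_\infty(\cA)$ for the identity component of
$\U(\cA)\cap(\1+\cA_\infty)$. The quotient map induces a homomorphism
$E(\cA)\to E(\cQ)$, which is surjective by symmetrization.

\begin{prop}\label{prop:calkin}
In Theorem~{\rm\ref{thm:poly}}, $\rho$ is trivial on $\U_\infty(\cA)$ if and only
if $\sigma$ factors through $E(\cQ)$.
\end{prop}

\begin{proof}
If $\sigma$ factors through $E(\cQ)$, then $\rho(u)$ depends only on the image of
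$u$ in $\cQ$. Suppose, conversely, that $\rho$ is trivial on $\U_\infty(\cA)$, and
let $f\in\cA$ be a projection of finite rank. Choose partial isometries $v_k$ with
$v_k^*v_k=f$ such that the projections $f_k:=v_kv_k^*$ are orthogonal to each other
and to $f$. Then
\[ u_k:=\exp\big(\tfrac\pi2(v_k-v_k^*)\big)=\1-f-f_k+v_k-v_k^* \]
lies in $\U_\infty(\cA)$, and $(\1-f_k)u_k(\1-f_k)=(\1-f)(\1-f_k)$. Applying
$\hat\sigma$ gives $\hat\sigma(\1-f_k)=\hat\sigma(\1-f)\hat\sigma(\1-f_k)$. By
Lemma~\ref{lem:comm}(a), $\hat\sigma(\1-f)=\1$.

By the universal property of the maximal tensor product, the kernel of
$\cA_\C^{\otimes n}\to\cQ_\C^{\otimes n}$ is the closed span of the elementary
tensors with at least one compact factor. Every $x$ in this kernel therefore
satisfies $\|x(\1-f)^{\otimes n}\|\to0$ along the net of finite rank projections
$f$. If $x$ is also symmetric, then
$\sigma_n(x)=\sigma_n\big(x(\1-f)^{\otimes n}\big)$ for all $f$, so
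$\sigma_n(x)=0$.
\end{proof}

\section{From positive energy to semiboundedness}\label{sec:3}

Corollary~\ref{cor:K} provides bounded $K$-subrepresentations of lowest energy.
As explained in \cite[Problem~F.1]{Ne12}, a second difficulty remains: such a
subspace is not known to contain smooth vectors. We overcome it by computing the
compression of $\pi$ to this subspace along finite dimensional subgroups. The
answer is the solution of a differential equation which does not depend on the
subgroup.

\begin{prop}\label{prop:analytic}
Let $(\pi,\cH)$ be a non-zero positive energy representation of an arbitrary
hermitian Lie group $G$. Put $m:=\lfloor\inf\Spec H\rfloor$, and let
$\cH^0\neq\{0\}$ be the spectral subspace of $H$ for $[m,m+1[$. Let
$V\subseteq\cH^0$ be a closed subspace on which $K$ acts by a bounded
representation $\rho$. Then the subrepresentation of $\pi$ generated by $V$ is
holomorphically induced from $(\rho,V)$.
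\end{prop}

\begin{proof}
Let $P$ be the orthogonal projection onto $V$. It commutes with $\pi(K)$.

{\bf Step 1:} Since $e^{2\pi\ad d}=\id$ and $G$ is connected, $\exp(2\pi d)$ is
central in $G$. The operator $H-\lfloor H\rfloor$ is a bounded Borel function of
$e^{2\pi iH}$, so it commutes with $\pi(G)$. The operator
$N:=\lfloor H\rfloor-m$ has spectrum in $\N_0$ and kernel $\cH^0$, and
\begin{equation}\label{eq:N}
e^{itN}=c_t\,\pi(\exp td)
\end{equation}
for a norm continuous unitary one-parameter group $(c_t)$ in $\pi(G)'$.

Let $\fs\subseteq\g$ be a finite dimensional subalgebra containing $d$. Then
$\fs_\C=\fs^+\oplus\fs^0\oplus\fs^-$, where the summands are the intersections with
$\fp^+$, $\fk_\C$ and $\fp^-$. Let $\cD$ be the space of smooth vectors for the
simply connected group with Lie algebra $\fs$. It is dense by G\aa rding's Theorem.
By \eqref{eq:N}, the projection $\frac1{2\pi}\int_0^{2\pi}e^{itN}\,dt$ onto $\cH^0$
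preserves $\cD$. Hence $\cD^0:=\cD\cap\cH^0$ is dense in $\cH^0$.

We claim that, for $v\in\cD^0$, $w\in\cD$, $a\in\fs^+$, $b\in\fs^0$ and
$c\in\fs^-$,
\begin{equation}\label{eq:three}
\dd\pi(c)v=0,\qquad P\dd\pi(a)w=0,\qquad P\dd\pi(b)w=\dd\rho(b)Pw .
\end{equation}
Indeed, \eqref{eq:N} gives $e^{itN}\dd\pi(c)v=e^{-it}\dd\pi(c)v$, and $N\geq0$
implies the first relation. It follows that
$\la\dd\pi(a)w,v\ra=-\la w,\dd\pi(\bar a)v\ra=0$ for all $v\in\cD^0$. So
$\dd\pi(a)w$ is orthogonal to $\cH^0\supseteq V$, which is the second relation. The
third holds because $P$ commutes with $\pi(K)$.

{\bf Step 2:} For $x\in\fp_\C$, define a bounded operator $L_x$ on $\g_\C$ by
\[ L_x(a+b+c):=a+b+e^{\ad x}c,\qquad a\in\fp^+,\ b\in\fk_\C,\ c\in\fp^-. \]
It depends holomorphically on $x$, and $L_0=\id$. Choose an open ball
$\mathcal B\subseteq\fp_\C$ around $0$ on which $\|L_x-\id\|\leq\frac12$. For
$x\in\mathcal B$ and $0\leq t\leq1$, let $a(t,x)$, $b(t,x)$, $c(t,x)$ be the three
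components of $L_{tx}^{-1}x$, so that
\begin{equation}\label{eq:dec}
x=a(t,x)+b(t,x)+e^{t\ad x}c(t,x).
\end{equation}
The $B(V)$-valued function $\dd\rho(b(t,x))$ is bounded and continuous on
$[0,1]\times\mathcal B$ and holomorphic in $x$. The Picard series for
\begin{equation}\label{eq:ode}
Y_x'(t)=\dd\rho(b(t,x))\,Y_x(t),\qquad Y_x(0)=\1,
\end{equation}
therefore converges uniformly in the operator norm. Hence $T(x):=Y_x(1)$ defines a
holomorphic function $T\colon\mathcal B\to B(V)$.

{\bf Step 3:} Let $x\in\mathcal B\cap\fp$ lie in a subalgebra $\fs$ as in Step~1.
The injective operator $L_{tx}$ preserves the finite dimensional space $\fs_\C$, so
$a(t,x)$, $b(t,x)$ and $c(t,x)$ belong to $\fs_\C$. For $v\in\cD^0$, put
$F(t):=P\pi(\exp tx)v$. We have
\[ \dd\pi(e^{t\ad x}c)\,\pi(\exp tx)v=\pi(\exp tx)\,\dd\pi(c)v
\quad\mbox{ for }c\in\fs_\C . \]
Together with \eqref{eq:three} and \eqref{eq:dec}, this yields
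\[ F'(t)=P\dd\pi(x)\pi(\exp tx)v=\dd\rho(b(t,x))F(t). \]
Comparing with \eqref{eq:ode}, we obtain
\[ P\pi(\exp x)v=T(x)Pv . \]
This identity extends by density to all $v\in\cH^0$, hence to $V$. By
Lemma~\ref{lem:dense} and the continuity of $\pi$, it then holds for all
$x\in\mathcal B\cap\fp$.

{\bf Step 4:} We have shown that $\pi^V(\exp x\cdot k)=T(x)\rho(k)$ for
$x\in\mathcal B\cap\fp$ and $k\in K$. The map $(x,k)\mapsto\exp x\cdot k$ is an
analytic local diffeomorphism at $(0,\1)$, so $\pi^V$ is analytic near $\1$. By
Theorem~\ref{thm:neeb}(a), $V$ consists of analytic vectors. For $v\in V$ and
$c\in\fp^-$, \eqref{eq:N} now gives $\dd\pi(c)v\in\ker(N+1)=\{0\}$. These are the
conditions of Definition~\ref{def:ind}(a).
\end{proof}

\begin{thm}\label{thm:sum}
Let $G$ be a hermitian Lie group such that every unitary representation of $K$ is a
direct sum of bounded ones. This holds in particular for the standard groups. Then
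every positive energy representation $\pi$ of $G$ is a direct sum of
holomorphically induced representations, and hence smooth. If $\pi$ is a factor
representation, then it is semibounded with $d\in W_\pi$.
\end{thm}

\begin{proof}
The standard groups satisfy the hypothesis by \eqref{eq:K} and
Corollary~\ref{cor:K}.

If $\pi$ is non-zero, then the $K$-invariant space $\cH^0$ contains a non-zero
bounded subrepresentation of $K$. By Proposition~\ref{prop:analytic}, $\pi$ contains
a non-zero holomorphically induced representation. Subrepresentations inherit
positive energy, so Zorn's Lemma gives the decomposition.

Let $\pi$ be a factor representation and $\pi'$ a non-zero summand. Restriction is
an isomorphism of von Neumann algebras $\pi(G)''\to\pi'(G)''$, so corresponding
generators have the same spectrum. Thus $s_\pi=s_{\pi'}$, and Lemma~\ref{lem:ind}
applies.
\end{proof}

\begin{thm}[Semiboundedness Theorem]\label{thm:full}
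Every positive energy factor representation $\pi$ of a full hermitian Lie group $G$
is smooth and semibounded with $d\in W_\pi$. An irreducible unitary representation
of $G$ is semibounded if and only if it or its dual has positive energy.
\end{thm}

\begin{proof}
The Lie algebra $\g$ is a central extension of $\g(\fp)$
(\cite[Rem.~2.5]{Ne12}). If $\dim\fp=\infty$, put $\hat G:=\hat G(\fp)$. If
$\dim\fp<\infty$, let $\hat G$ be the simply connected group of the simple Lie
algebra $\g(\fp)$. Its subgroup $\hat K$ has a compact Lie algebra, hence is of the
form $Z\times C$. In both cases Theorem~\ref{thm:sum} applies to $\hat G$.

There is a morphism $\alpha\colon\hat\g\to\g$ of central extensions of $\g(\fp)$,
by \cite[Rem.~3.8(b)]{Ne12} in the first case and by Whitehead's Lemma in the
second. It maps the distinguished element of $\hat\g$ into $d+\fz(\g)$. The
homomorphism $(z,x)\mapsto z+\alpha(x)$ from $\fz(\g)\oplus\hat\g$ to $\g$ is
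surjective with finite dimensional kernel. It therefore integrates to a surjective
submersion $\beta\colon\fz(\g)\times\hat G\to G$.

As $\pi$ is a factor representation, $\pi\circ\beta=\chi\otimes\hat\pi$ for a
continuous character $\chi$ of the Banach space $\fz(\g)$ and a positive energy
factor representation $\hat\pi$ of $\hat G$. By Theorem~\ref{thm:sum},
$\pi\circ\beta$ is smooth, and $s_{\pi\circ\beta}$ is bounded above near a preimage
of $d$. Since $\beta$ is a submersion, $\pi$ is smooth and $d\in W_\pi$.

Conversely, an irreducible semibounded representation satisfies
$d\in W_\pi\cup-W_\pi$ by \cite[Lemma~4.10, Thm.~5.2(iv)]{Ne12}.
\end{proof}

\section{The Classification Theorem}\label{sec:4}

Now let $G$ be a standard group, with $K=Z\times C\times\U(\cA)$. By
Theorem~\ref{thm:sum} and Lemma~\ref{lem:hom}, a positive energy representation
$\pi$ is determined by $\rho_\pi$. It remains to find out which representations of
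$K$ occur. We put
\[ L:=C\times\U_\infty(\cA),\qquad K_\infty:=Z\times L,\qquad
\cQ:=\cA/\cA_\infty . \]

\begin{defn}
(a) Let $D$ be the set of equivalence classes of bounded irreducible representations
of $L$. By \cite[App.~D, Lemma~5.16]{Ne12}, it is countable and parametrized by
highest weights, every bounded representation of $L$ is a direct sum of irreducible
ones, and each $\mu\in D$ extends to a bounded representation $(\rho_\mu,V_\mu)$ of
$K$ which is trivial on $Z$.

(b) We put
\[ \Lambda_\mu:=\{\chi\in\hat Z\colon\chi\otimes\rho_\mu\mbox{ is inducible}\},
\qquad
\Lambda:=\{(\chi,\mu)\colon\mu\in D,\ \chi\in\Lambda_\mu\}. \]
The set $\Lambda$ is topologized as a subset of $\hat Z\times D$, with $D$ discrete.
For $\lambda=(\chi,\mu)\in\Lambda$, let $\pi_\lambda$ be the irreducible
representation induced from $\chi\otimes\rho_\mu$.

(c) We have $[\fp,\fp]\subseteq\fk_\infty$, the Lie algebra of $K_\infty$
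(\cite[Sects.~5.3, 6]{Ne12}). Hence $\fk_\infty+\fp$ is a closed ideal of $\g$. Since
$G$ is simply connected, the natural map $K\to\U(\cQ)$ extends to a morphism of Lie
groups $p\colon G\to\U(\cQ)$ which is trivial on $\exp\fp$. For a non-degenerate
representation $\sigma$ of $E(\cQ)$, we put
\[ \sigma_G(g):=\bigoplus_{n\geq0}\sigma_n\big(p(g)^{\otimes n}\big). \]
\end{defn}

\begin{rem}\label{rem:input}
We use two further results of \cite{Ne12}.

(a) If $\rho_1$ is a bounded irreducible representation of $K$ which is trivial on
$K_\infty$, then $\chi\otimes\rho_\mu\otimes\rho_1$ is inducible if and only if
$\chi\in\Lambda_\mu$ (\cite[Thms.~5.18, 6.2]{Ne12}).

(b) The set $\Lambda$ is determined in \cite[Thms.~6.2, 7.3, 7.5, 8.1]{Ne12}. It is
countable unless $G$ is flat or $\fp$ is positive of type I$_{\rm fin}$.
\end{rem}

\begin{lem}\label{lem:dec}
Every unitary representation $(\rho,V)$ of $K$ decomposes as
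$\bigoplus_{\mu\in D}\rho_\mu\otimes\zeta_\mu$, where the $\zeta_\mu$ are unitary
representations of $K$ which are trivial on $L$. The intertwining operators between
two such sums are the bounded operators $\bigoplus_\mu\1\otimes A_\mu$ for which
$A_\mu$ intertwines the respective representations $\zeta_\mu$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:K}, $\rho|_L$ is a direct sum of bounded, hence of bounded
irreducible, representations. Write $V=\bigoplus_\mu V_\mu\otimes\cF_\mu$ for the
isotypic decomposition. Since $L$ is normal in $K$ and each $\mu$ extends to $K$, the
summands are $K$-invariant. On the summand for $\mu$, the operator
$(\rho_\mu(k)^{-1}\otimes\1)\rho(k)$ commutes with $\rho(L)$. By Schur's Lemma it has
the form $\1\otimes\zeta_\mu(k)$. Thus $\rho=\rho_\mu\otimes\zeta_\mu$ there, so
$\zeta_\mu$ is a continuous representation which is trivial on $L$. The last
assertion also follows from Schur's Lemma for $L$.
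\end{proof}

For a unitary representation $\zeta$ of $K$, let $\supp_Z\zeta\subseteq\hat Z$ be the
support of the spectral measure of $\zeta|_Z$.

\begin{lem}\label{lem:crit}
The sets $\Lambda_\mu$ are closed. A representation
$\bigoplus_\mu\rho_\mu\otimes\zeta_\mu$ as in Lemma~{\rm\ref{lem:dec}} is a direct sum
of inducible bounded representations if and only if
\begin{equation}\label{eq:supp}
\supp_Z\zeta_\mu\subseteq\Lambda_\mu\quad\mbox{ for all }\mu\in D.
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1:} Fix a connected open $\1$-neighborhood $W\subseteq G$ with
$WW^{-1}\subseteq\Omega$. By Theorem~\ref{thm:neeb}(a),(b) and analytic continuation,
a bounded representation $\rho$ is inducible if and only if all matrices
\[ M_\rho:=\big(f_\rho(g_ig_j^{-1})\big)_{i,j\leq n},\qquad g_1,\ldots,g_n\in W, \]
are positive. In particular, subrepresentations of inducible representations are
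inducible. We have $f_{\rho\otimes\rho'}=f_\rho\otimes f_{\rho'}$, and $f_\chi(g)$ is
continuous in $\chi\in\hat Z$. Hence $\Lambda_\mu$ is closed.

{\bf Step 2:} Let $\zeta$ be a bounded representation of $K$ which is trivial on $L$.
We claim that $\rho_\mu\otimes\zeta$ is inducible if and only if
$\supp_Z\zeta\subseteq\Lambda_\mu$.

Let $\cC$ be the $C^*$-algebra generated by $\zeta(K)$. It contains
$\dd\zeta(\fk_\C)$. So $M_{\rho_\mu\otimes\zeta}$ lies in the spatial tensor product
$B(V_\mu^n)\otimes\cC$, and every unital representation $\tau$ of $\cC$ satisfies
\[ (\id\otimes\tau)(M_{\rho_\mu\otimes\zeta})=M_{\rho_\mu\otimes(\tau\circ\zeta)} . \]
As $\tau$ runs through the irreducible representations, the maps $\id\otimes\tau$
separate the points of the spatial tensor product. Hence $\rho_\mu\otimes\zeta$ is
inducible if and only if $\rho_\mu\otimes(\tau\circ\zeta)$ is inducible for every
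irreducible $\tau$.

For such a $\tau$, we have $\tau\circ\zeta=\chi_\tau\otimes\rho_1$, where
$\chi_\tau\in\hat Z$ and $\rho_1$ is bounded, irreducible and trivial on $K_\infty$.
By Remark~\ref{rem:input}(a), the condition is that $\chi_\tau\in\Lambda_\mu$ for all
$\tau$. Now $\zeta(Z)$ generates a central subalgebra of $\cC$ isomorphic to
$C(\supp_Z\zeta)$, and each of its characters extends to a pure state of $\cC$. So the
characters $\chi_\tau$ are exactly the points of $\supp_Z\zeta$. This proves the
claim.

{\bf Step 3:} Each $\zeta_\mu$ is a direct sum of bounded representations by
Corollary~\ref{cor:K}. So Step~2 shows that \eqref{eq:supp} is sufficient. By Steps 1
and 2, it holds for every inducible bounded representation. It passes to direct sums
because the sets $\Lambda_\mu$ are closed.
\end{proof}

\begin{thm}[Classification Theorem]\label{thm:class}
Let $G$ be a standard group.
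\begin{description}
\item[\rm(a)] The category of direct sums of positive energy representations of $G$,
with the bounded intertwining operators as morphisms, is equivalent to the category of
non-degenerate representations of the $C^*$-algebra
\[ C_0(\Lambda)\otimes E(\cQ). \]
The equivalence preserves adjoints and direct sums. If $\mathrm{ev}_\lambda$ is
evaluation at $\lambda\in\Lambda$ and $\sigma$ is a non-degenerate representation of
$E(\cQ)$, then $\mathrm{ev}_\lambda\otimes\sigma$ corresponds to
$\pi_\lambda\otimes\sigma_G$.
\item[\rm(b)] The positive energy factor representations of $G$ are, up to
equivalence, exactly the representations
\[ g\mapsto\pi_\lambda(g)\otimes\sigma\big(p(g)^{\otimes n}\big), \]
where $\lambda\in\Lambda$, $n\in\N_0$, and $\sigma$ is a factor representation of
$S^n(\cQ_\C)$. The data $\lambda$, $n$ and the equivalence class of $\sigma$ are
uniquely determined. The representation is irreducible if and only if $\sigma$ is.
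\item[\rm(c)] Suppose that $G$ is not flat and that $\fp$ is not positive of type
{\rm I}$_{\rm fin}$. Then every positive energy representation of $G$ is equivalent to
\[ \bigoplus_{\lambda\in\Lambda}\pi_\lambda\otimes(\sigma^\lambda)_G \]
for non-degenerate, possibly zero, representations $\sigma^\lambda$ of $E(\cQ)$, which
are unique up to equivalence.
\end{description}
\end{thm}

\begin{proof}
(a) By Theorem~\ref{thm:sum} and Lemma~\ref{lem:ind}, the direct sums of positive
energy representations are the direct sums of holomorphically induced ones. By
Lemmas~\ref{lem:hom}, \ref{lem:dec} and \ref{lem:crit}, the assignment
$\pi\mapsto\rho_\pi\mapsto(\zeta_\mu)_{\mu\in D}$ is an equivalence onto the category
of families of representations of $K/L=Z\times(\U(\cA)/\U_\infty(\cA))$ satisfying
\eqref{eq:supp}. It preserves adjoints and direct sums.

By the Spectral Theorem, Theorem~\ref{thm:poly} and Proposition~\ref{prop:calkin}, such
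a $\zeta_\mu$ is the same as a pair of commuting non-degenerate representations of
$C_0(\Lambda_\mu)$ and $E(\cQ)$, with the same intertwining operators. Such a pair is
a non-degenerate representation of $C_0(\Lambda_\mu)\otimes E(\cQ)$. The $c_0$-direct
sum of these algebras is $C_0(\Lambda)\otimes E(\cQ)$.

For the last assertion we may assume that $(\sigma,\cF)$ is concentrated in one
degree, so that $\sigma_G$ is bounded. Let $\lambda=(\chi,\mu)$. The compression of
$\pi_\lambda\otimes\sigma_G$ to $V_\mu\otimes\cF$ is
$\pi_\lambda^{V_\mu}\otimes\sigma_G$, which is analytic. By
Theorem~\ref{thm:neeb}(a), this subspace consists of analytic vectors. It is
annihilated by $\fp^-$ because $\dd\sigma_G(\fp)=\{0\}$. Its translates
$\pi_\lambda(g)V_\mu\otimes\cF$ are total. So $\pi_\lambda\otimes\sigma_G$ is induced
from $\rho_\mu\otimes(\chi\otimes\sigma_G|_K)$, as required.

(b) The equivalence in (a) identifies commutants, so it preserves factor
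representations and irreducibility. The algebra $C_0(\Lambda\times\N_0)$ acts on
$C_0(\Lambda)\otimes E(\cQ)$ by central multipliers. A factor representation is
therefore concentrated in one point $(\lambda,n)$, that is, it has the form
$\mathrm{ev}_\lambda\otimes\sigma$ for a factor representation $\sigma$ of
$S^n(\cQ_\C)$. We have just seen that the corresponding representation of $G$ is
holomorphically induced, so it has positive energy.

(c) By Remark~\ref{rem:input}(b), $\Lambda$ is countable. Every spectral measure on
$\Lambda$ is therefore atomic, and (c) follows from (a).
\end{proof}

\begin{rem}
(a) By Lemma~\ref{lem:ind}, a representation $\pi$ as in Theorem~\ref{thm:class}(a)
has positive energy itself if and only if $H$ is bounded from below on $V_\pi$.

(b) By \cite[Thm.~5.2]{Ne12}, every semibounded representation of a standard group is
a direct sum of positive energy representations and of duals of such. So
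Theorem~\ref{thm:class} also describes the reducible semibounded representations.
\end{rem}

\begin{ex}
Let $G=\widehat{\mathrm{Sp}}_{\rm res}(\cK)$, so that $\fp$ is positive of type III and
$\cQ$ is the Calkin algebra of $\cK$. By \cite[Thm.~7.3]{Ne12}, $\Lambda$ consists of
the pairs $(c,\mu)$ of a central charge $c$ and a partition $\mu$ with
$2c\in\mu_1'+\mu_2'+\N_0$, where $\mu'$ is the transposed partition. The irreducible
positive energy representations of $G$ are thus parametrized by
\[ \Lambda\times\coprod_{n\geq0}\widehat{S^n(\cQ\oplus\overline{\cQ})}, \]
and all of them are semibounded.
\end{ex}

\appendix

\section{Property (T) in the norm topology}\label{app:a}

Bekka proved that $\U(\ell^2)$ has property (T) in the strong operator topology
(\cite{Be03}). The same question for the norm topology is listed as open in
\cite[Sect.~3.3]{Pe18}. Theorem~\ref{thm:poly} reduces it to the absence of traces.

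\begin{thm}
Let $\cA$ be as in Section~{\rm\ref{sec:2}}. There are $u,w\in\U(\cA)$ such that
\[ \max\{\|\rho(u)\xi-\xi\|,\ \|\rho(w)\xi-\xi\|\}\geq\tfrac1{14} \]
for every unitary representation $\rho$ of $\U(\cA)$ without non-zero fixed vectors and
every unit vector $\xi$. In particular, $\U(\cA)$ has property {\rm(T)}.
\end{thm}

\begin{proof}
Write $\1=q_1+q_2+q_3$ with large projections $q_j$. Choose a unitary $u$ which
permutes them cyclically by conjugation, and a unitary $w$ with $wq_1w^*=q_2+q_3$. Let
$\eps$ be the maximum in the statement, and let $\sigma$ correspond to $\rho$.

Since there are no fixed vectors, $\sigma$ has no part of degree $0$. Hence
$\Theta(a):=\bigoplus_{n\geq1}\frac1n\sigma_n(\Delta_n(a))$ is real linear,
contractive and unital. It satisfies $\Theta(gag^*)=\rho(g)\Theta(a)\rho(g)^*$ for
$g\in\U(\cA)$. The real numbers $t_j:=\la\Theta(q_j)\xi,\xi\ra$ therefore have sum
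$1$, and each of $t_2$, $t_3$ and $t_2+t_3$ differs from $t_1$ by at most $2\eps$.
Thus $|1-3t_1|\leq4\eps$ and $|1-2t_1|\leq2\eps$, which gives
\[ 1=3(1-2t_1)-2(1-3t_1)\leq14\eps .\qedhere \]
\end{proof}

\section{Perspectives and open problems}\label{app:b}

The following examples show that neither hypothesis in the first assertion of
Theorem~\ref{thm:full} can be omitted.

\begin{ex}
Let $G$ be a standard group of type II or III, and let $\tau$ be a non-zero unital
representation of the complex Calkin algebra. The bounded representation
$\eta:=(\tau\otimes\bar\tau)\circ p$ is non-trivial and self-dual, so
$s_\eta(x)=\|\dd\eta(x)\|$. It is trivial on $\exp(\R d)$, because $p(\exp td)$ is a
scalar. Hence $\pi:=\bigoplus_{n\geq1}\eta^{\otimes n}$ has positive energy. But
$s_\pi=\sup_n ns_\eta$ is infinite outside the proper closed subspace $\ker\dd\eta$,
so $\pi$ is not semibounded.
\end{ex}

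\begin{ex}
Let $\U_2(\ell^2)$ be the group of unitaries $u$ for which $u-\1$ is Hilbert--Schmidt.
It has a factor representation $\rho$ which is not of type I (\cite{Bo80}). This
representation is unbounded, since the bounded ones are direct sums of irreducible
representations (\cite[App.~D]{Ne12}).

It is not semibounded either. Otherwise the invariant, convex, lower semicontinuous
function $s_\rho$ would be bounded above on a ball around some $x$. The same bound would
hold on the ball of equal radius around each point in the closed convex hull of the
adjoint orbit of $x$. The point of minimal Hilbert--Schmidt norm in this hull is fixed,
hence equal to $0$, so $\rho$ would be bounded.

Pulling $\rho$ back to the hermitian Lie group
$\ell^2\rtimes(\T\times\U_2(\ell^2))$, we obtain a factor representation with $H=0$
which is not semibounded.
\end{ex}

\begin{prob}
Theorem~\ref{thm:class} does not list the irreducible representations of the
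$C^*$-algebras $S^n(\cQ_\C)$. For $n=1$ these are all irreducible representations of
Calkin algebras, so no concrete list can be expected. For which $C^*$-algebras does
Theorem~\ref{thm:poly} remain true? Does it hold for the identity component of the
unitary group of every properly infinite unital $C^*$-algebra?
\end{prob}

\begin{prob}
Proposition~\ref{prop:analytic} holds for all hermitian Lie groups. To apply it when
$\fp$ has infinitely many finite dimensional simple ideals, one would like to know
whether all unitary representations of the $\ell^\infty$-products
$\prod_j\SU(n_j)$ are direct sums of bounded ones.
\end{prob}

\begin{thebibliography}{NSZ15}

\bibitem[Be03]{Be03} Bekka, M.~B., {\it Kazhdan's property (T) for the unitary group of
a separable Hilbert space}, Geom. Funct. Anal. {\bf 13} (2003), 509--520.

\bibitem[BN12]{BN12} Belti\c t\u a, D., and K.-H. Neeb, {\it Schur--Weyl theory for
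$C^*$-algebras}, Math. Nachr. {\bf 285} (2012); arXiv:1101.6034.

\bibitem[BN15]{BN15} Belti\c t\u a, D., and K.-H. Neeb, {\it Nonlinear completely
positive maps and dilation theory for real involutive algebras}, Integral Equations
Operator Theory {\bf 83} (2015); arXiv:1411.6398.

\bibitem[BN16]{BN16} Belti\c t\u a, D., and K.-H. Neeb, {\it Polynomial representations
of $C^*$-algebras and their applications}, Integral Equations Operator Theory {\bf 86}
(2016); arXiv:1608.02445.

\bibitem[Bo80]{Bo80} Boyer, R.~P., {\it Representation theory of the Hilbert--Lie group
$U(\mathfrak H)_2$}, Duke Math. J. {\bf 47} (1980), 325--344.

\bibitem[Gr05]{Gr05} Grundling, H., {\it Generalising group algebras}, J. London Math.
Soc. {\bf 72} (2005), 742--762.

\bibitem[Ka83]{Ka83} Kaup, W., {\it \"Uber die Klassifikation der symmetrischen
hermiteschen Mannigfaltigkeiten unendlicher Dimension II}, Math. Ann. {\bf 262} (1983),
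57--75.

\bibitem[Ki73]{Ki73} Kirillov, A.~A., {\it Representations of the infinite-dimensional
unitary group}, Dokl. Akad. Nauk SSSR {\bf 212} (1973), 288--290.

\bibitem[Ne12]{Ne12} Neeb, K.-H., {\it Semibounded representations of hermitian Lie
groups}, Travaux math\'ematiques {\bf 21} (2012), 29--109; arXiv:1104.2234.

\bibitem[Ne13]{Ne13} Neeb, K.-H., {\it Holomorphic realization of unitary
representations of Banach--Lie groups}, arXiv:1011.1210.

\bibitem[Ne14]{Ne14} Neeb, K.-H., {\it Unitary representations of unitary groups},
arXiv:1308.1500.

\bibitem[NR21]{NR21} Neeb, K.-H., and F.~G. Russo, {\it Ground state representations of
topological groups}, arXiv:2108.00757.

\bibitem[NSZ15]{NSZ15} Neeb, K.-H., H. Salmasian and C. Zellner, {\it Smoothing
operators and $C^*$-algebras for infinite dimensional Lie groups}, arXiv:1505.02659.

\bibitem[Ni23]{Ni23} Niestijl, M., {\it Holomorphic induction beyond the
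norm-continuous setting, with applications to positive energy representations},
arXiv:2301.05129.

\bibitem[Ol78]{Ol78} Olshanski, G.~I., {\it Unitary representations of the
infinite-dimensional classical groups $U(p,\infty)$, $SO_0(p,\infty)$, $Sp(p,\infty)$
and the corresponding motion groups}, Funct. Anal. Appl. {\bf 12} (1978), 185--195.

\bibitem[Pe18]{Pe18} Pestov, V.~G., {\it Amenability versus property (T) for
non-locally compact topological groups}, Trans. Amer. Math. Soc. {\bf 370} (2018),
7417--7436.

\bibitem[Pi88]{Pi88} Pickrell, D., {\it The separable representations of $U(H)$}, Proc.
Amer. Math. Soc. {\bf 102} (1988), 416--420.

\bibitem[Ze15]{Ze15} Zellner, C., {\it On the existence of regular vectors},
arXiv:1510.08727.

\end{thebibliography}

\end{document}
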